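\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\newcommand{\der}{\mathrm{d}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Rl}{\mathbb{R}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\dv}{\mathrm{div}_\pi}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\title{The optimal harmonic mean bound for the spectral gap}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Veysseire proved that the spectral gap of a positively curved manifold is at least the harmonic mean of its Ricci curvature.
We determine the best possible form of this bound in every dimension $N\geq2$.
The optimal factor in front of the harmonic mean is given by a system of ordinary differential equations, and lies strictly between $\frac{N+1}{N}$ and the Lichnerowicz factor $\frac{N}{N-1}$.
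We also obtain the optimal bound when a nonnegative constant is first subtracted from the curvature.
\end{abstract}

\section*{Introduction}

Let $(\M,g)$ be a smooth compact connected Riemannian manifold of dimension $n$, whose boundary is empty or convex (it has nonnegative second fundamental form).
Given a smooth function $\varphi$, we consider the operator
$$L=\Delta-\langle\nabla\varphi,\nabla\,\cdot\,\rangle$$
and its reversible probability measure $\pi$, proportional to $\mathrm{e}^{-\varphi}\der\mathrm{vol}$.
The spectral gap $\lambda_1$ is the first positive eigenvalue of $-L$, with the Neumann condition if there is a boundary.

Throughout, $N$ is a real number with $N\geq n$ and $N\geq2$, and $\rho$ is a nonnegative measurable function on $\M$.
We say that $\M$ satisfies $CD(\rho,N)$ if
$$\Ric+\nabla^2\varphi-\frac{\der\varphi\otimes\der\varphi}{N-n}\geq\rho\,g.$$
When $N=n$ this means that $\varphi$ is constant and $\Ric\geq\rho g$.
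This condition is equivalent to the Bakry--\'Emery inequality $\Gamma_2(f)\geq\rho|\nabla f|^2+\frac1N(Lf)^2$ (see \cite[Section 2]{km}).
A circle satisfies it only if $\rho=0$ almost everywhere, so nothing is lost for closed manifolds by assuming $N\geq2$.

The classical estimate uses only the infimum of $\rho$ (see \cite{lich,be}, and \cite{km} for the case with boundary).

\begin{thm}[Lichnerowicz, Bakry--\'Emery]\label{Lic}
Under $CD(\rho,N)$, we have $\lambda_1\geq\frac{N}{N-1}\inf\rho$.
\end{thm}

Veysseire found in \cite{vey1,vey2} an estimate which takes all the values of $\rho$ into account.
Kolesnikov and Milman extended it to convex boundaries \cite[Theorem 4.1 and Remark 4.3]{km}.

\begin{thm}[Veysseire]\label{Vey}
Under $CD(\rho,N)$, for every $0\leq c\leq\inf\rho$ we have
$$\lambda_1\geq\frac{N}{N-1}\,c+\left(\int_\M\frac{\der\pi}{\rho-c}\right)^{-1}.$$
\end{thm}

For $c=0$ this is the harmonic mean of $\rho$, and Veysseire points out that the factor $\frac N{N-1}$ has then been lost.
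Other estimates with variable curvature are known.
Those of Aubry \cite{aub}, Carron and Rose \cite{cr}, and Ramos Oliv\'e, Seto and Tuerkoen \cite{rst} rest on integral or spectral curvature assumptions.
Those of Cattiaux, Fathi and Guillin \cite{cfg} involve the mean and the oscillation of $\rho$.
As far as we know, the coefficient $1$ of the harmonic mean in Theorem \ref{Vey} has not been improved.
We find its optimal value.

\begin{thm}\label{main}
For each $N\geq2$ there is a constant $C_N$, with
$$\frac{N+1}{N}<C_N<\frac{N}{N-1},$$
such that under $CD(\rho,N)$, for every $0\leq c\leq\inf\rho$,
$$\lambda_1\geq\frac{N}{N-1}\,c+C_N\left(\int_\M\frac{\der\pi}{\rho-c}\right)^{-1}.$$
Neither coefficient can be increased.
When $N$ is an integer, $C_N$ is already optimal for $c=0$ and the Laplace operators of smooth rotationally symmetric metrics on $S^N$.
\end{thm}

So the spectral gap of a closed $n$-manifold with positive Ricci curvature always exceeds $\frac{n+1}{n}$ times the harmonic mean of the lowest Ricci eigenvalue.
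The same statement with $\frac n{n-1}$ is false for every $n\geq2$.

Theorem \ref{main} follows from a result which is optimal for each value of $c/\lambda_1$ separately.
It compares $\M$ with the following one-dimensional spaces.
From now on we write
$$\kappa=\frac1{N-1}\in(0,1],\qquad\text{so that}\quad 1+\kappa=\frac N{N-1}.$$

\begin{defi}\label{model}
Let $0\leq t<\frac{N-1}N$.
A model with parameter $t$ consists of three smooth, even, positive functions $\psi,y,\omega$ on a bounded interval $(-\ell,\ell)$, with $\psi\to0$ at $\pm\ell$, which satisfy
\begin{align}
R&=t+\frac1{\psi\sqrt\omega},\label{M1}\\
-y''+(1+2\kappa)Ky'+(1+\kappa)Ry&=y,\label{M2}\\
-\omega''+(1+2\kappa)K\omega'+2R\omega&=2y^2,\label{M3}
\end{align}
where $K=-(N-1)\psi'/\psi$ and $R=-(N-1)\psi''/\psi$.
We also require that
$$\xi=-\frac{y'}{y}\qquad\text{and}\qquad\zeta=-\frac{\omega'}{2\omega}$$
be bounded and nonnegative on $[0,\ell)$.
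We denote by $m$ the probability measure proportional to $\psi^{N-1}\der x$.
\end{defi}

\begin{thm}\label{exact}
For every $N\geq2$ and $0\leq t<\frac{N-1}N$ there exists a model with parameter $t$.
The number
$$\Phi_N(t)=\int\frac{\der m}{R-t}$$
does not depend on the choice of the model.
If $\M$ satisfies $CD(\rho,N)$ with $\rho\geq t\lambda_1$, then
\begin{equation}\label{sharp}
\lambda_1\int_\M\frac{\der\pi}{\rho-t\lambda_1}\geq\Phi_N(t).
\end{equation}
Moreover $\Phi_N(t)$ is the infimum of the left hand side.
It is approached by weighted intervals and, when $N$ is an integer, by smooth rotationally symmetric metrics on $S^N$ with $\varphi=0$.
\end{thm}

The constant of Theorem \ref{main} is $C_N=\Phi_N(0)$.
We have no closed formula for it.
Like Theorem \ref{Vey}, our results do not allow negative curvature, and for non-integer $N$ our examples have a boundary.

Two ideas of the proof come from earlier work.
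Applying the Poincar\'e inequality to a function built from the gradient of the first eigenfunction is the key step of Veysseire's analytic proof.
Comparing an eigenfunction and its gradient with those of a one-dimensional operator goes back to Kr\"oger \cite{kro} and Bakry and Qian \cite{bq}, who use the maximum principle.
Our comparison is an integral one, in the spirit of calibrations in the calculus of variations.

Section \ref{brief} explains the method on the case $c=0$ of Theorem \ref{Vey}.
Section \ref{models} constructs the models and proves the one inequality about them on which everything depends.
Section \ref{bounds} contains the proofs of Theorems \ref{exact} and \ref{main}.

\section{The method in brief}\label{brief}

We first rewrite Veysseire's argument in a form that can be sharpened.
Scale the metric so that $\lambda_1=1$.
Let $Lf=-f$, put $P=|\nabla f|$, and normalize $f$ by $\int P\,\der\pi=1$.
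The Bochner formula gives $\int\rho P^2\der\pi\leq\int(P^2-|\nabla P|^2)\der\pi$.
Since $1/\rho\geq2P-\rho P^2$, we obtain
$$\int\frac{\der\pi}{\rho}\geq1+\int\left(|\nabla P|^2-(P-1)^2\right)\der\pi\geq1,$$
the last step being the Poincar\'e inequality.

There is no loss in this argument for the Gaussian measure on the line, where $P$ is constant.
For finite $N$ we use a model in place of the Gaussian measure.
The curvature of the model is $R$, and \eqref{M2} says that $\psi y$ is the derivative of an eigenfunction $F$ with eigenvalue $1$.
We define two functions $P$ and $\theta$ on $\M$ by
$$f=P\,F(\theta),\qquad|\nabla f|=P\,F'(\theta),$$
so that $P$ is again constant in the extremal case.
We then integrate the curvature against the weight $P^2(R(\theta)-t)^{-2}$.
Thanks to \eqref{M3}, all the terms of first order in $P-1$ cancel, and what remains is a quadratic form in $P-1$ and $\nabla P$.
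Lemma \ref{key} below shows that the Poincar\'e inequality is enough to make this form nonnegative.

\section{The one-dimensional models}\label{models}

We will use the following remark several times.
\begin{itemize}
\item[(S)] Suppose a function vanishes at both ends of an interval, and its derivative is the product of a positive function and a nonincreasing one. Then the function is nonnegative.
\end{itemize}

\subsection{Existence}

\begin{lem}\label{exist}
For every $0\leq t<\frac{N-1}N$ there is a model with parameter $t$.
\end{lem}

\noindent\textbf{Proof: }
We work on $[-1,1]$ and rescale at the end.
Put $\bar s=tN\pi^2/4$, so that $\kappa\bar s<\pi^2/4$, and $Z=\frac{N+1}2(\bar s+2(N-1))$.
Let $\mathcal K$ be the set of pairs $(\log\gamma,s)$, where $0\leq s\leq\bar s$ and $\gamma$ is an even positive Lipschitz function with $\gamma(0)=1$ and $0\leq\gamma'\leq Z\gamma$ on $[0,1]$.
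This is a compact convex subset of $\mathcal C^0([-1,1])\times\Rl$.

For such a pair, the problem
$$-\psi''=\kappa(s\psi+\gamma),\qquad\psi(\pm1)=0$$
has a unique solution, because $\kappa s<\pi^2/4$.
It is even and concave, and $\psi\geq\kappa(1-x^2)/2$.
The function $R=s+\gamma/\psi$ is increasing on $[0,1)$.
Put $J=\psi^{N+1}$, and note that $J'/J=-(1+2\kappa)K$.

Let $\mathcal H$ be the Sobolev space $H^1$ with weight $(1-x^2)^{N+1}$.
By Hardy's inequality it embeds in $L^2((1-x^2)^{N-1}\der x)$, hence compactly in $L^2((1-x^2)^N\der x)$.
So the form $\int(\chi'^2+(1+\kappa)R\chi^2)J$ on $\mathcal H$ has a simple lowest eigenvalue $\lambda>0$ relative to $\int\chi^2J$.
Its eigenfunction $y$ is positive and even, and
$$(Jy')'=J((1+\kappa)R-\lambda)y,\qquad Jy'=0\text{ at }0\text{ and }1.$$
By (S), $y$ is nonincreasing on $[0,1)$, hence bounded.
The Lax--Milgram theorem now gives an even $\omega\in\mathcal H$ with
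$$(J\omega')'=2J(R\omega-y^2),\qquad J\omega'=0\text{ at }0\text{ and }1,$$
and $\omega>0$ by the maximum principle.
On a maximal subinterval of $(0,1)$ where $\omega'>0$, the function $R\omega-y^2$ would be increasing, and (S) applied to $-J\omega'$ would give a contradiction.
So $\omega$ is nonincreasing on $[0,1)$.
We normalize $y$ so that $\omega(0)=1$.

Integrating the two equations over $[x,1]$ and using the monotonicity of $y$ and $\omega$, we get
$$0\leq\frac{\xi(x)}{1+\kappa},\ \zeta(x)\leq\frac1{J(x)}\int_x^1\left(s\psi^{N+1}+\gamma\psi^N\right).$$
On $[0,1]$ we have $\gamma(x)\leq1+Z\int_0^x\gamma\leq1+Z(N-1)|\psi'(x)|$.
The right hand side above is therefore at most
$$\bar s+\frac{1-x}{\psi(x)}+\frac{N-1}{N+1}Z\leq\bar s+2(N-1)+\frac{N-1}{N+1}Z=Z.$$
Next, $z=(1+\kappa)K+\xi$ vanishes at $0$, and the equations give
$$z'=\lambda+z(\kappa K+\xi)\geq\lambda+z^2/N.$$
Since $z$ is finite on $[0,1)$, we must have $\lambda\leq N\pi^2/4$.

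Thus $(\log\gamma,s)\mapsto(-\frac12\log\omega,t\lambda)$ maps $\mathcal K$ into itself.
Let us check continuity.
The function $\psi/(1-x^2)$ depends continuously on $(\log\gamma,s)$ in the uniform norm, so the quadratic forms used above depend continuously on it in the operator norm of $\mathcal H$.
Since $\lambda$ is simple and $0<y\leq y(0)$, it follows that $\lambda$, $y$ and $\omega$ vary continuously, the last two in $\mathcal H$.
The bound $\zeta\leq Z$ turns this into uniform continuous dependence of $\log\omega$.

By Schauder's theorem there is a fixed point, and for it $R=t\lambda+1/(\psi\sqrt\omega)$.
The functions are smooth in $(-1,1)$ by their equations.
In the variable $\sqrt\lambda\,x$, the functions $\lambda\psi$, $y/\sqrt\lambda$ and $\omega$ form a model. $\square$

\subsection{Some identities}

Fix a model. We set
$$\begin{array}{llll}
h=\psi y,&v=\psi\sqrt\omega,&w=v^2,&u=h^2/w,\\[2pt]
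\sigma=\kappa K+\xi,&\tau=\kappa K+\zeta,&\eta=\xi-\zeta,&z=K+\sigma,\\[2pt]
D=1+z\sigma,&E=1+z\tau,&F=zh,&C=\int v\,\der m.
\end{array}$$
Thus $h'=-\sigma h$, $v'=-\tau v$, $u'=-2\eta u$ and $R=t+1/v$.
The functions $K,\xi,\zeta,\sigma,\tau,\eta,z,F$ are odd and the others are even.
We write $v_0=v(0)$ and $R_0=R(0)$.

The functions $y$ and $\omega$ extend to positive Lipschitz functions on $[-\ell,\ell]$.
By \eqref{M1}, $\psi$ is concave and $\psi'$ is Lipschitz.
Hence, near the endpoints, $h$, $v$ and $1/|K|$ are comparable to $d=\ell-|x|$.
On $[0,\ell)$, the function $v$ decreases and $R$ increases.

Equations \eqref{M1}--\eqref{M3} give
\begin{align}
K'&=R+\kappa K^2,\qquad R'=\tau/v,\label{eK}\\
\xi'&=\xi^2+(1+2\kappa)K\xi+1-(1+\kappa)R,\label{exi}\\
\zeta'&=2\zeta^2+(1+2\kappa)K\zeta+u-R.\label{eze}
\end{align}
It follows that
$$z'=D\geq1+z^2/N,\qquad F'=h,\qquad F''-KF'=-F.$$
In particular $z$ is an increasing diffeomorphism from $(-\ell,\ell)$ onto $\Rl$, and $\int F^2\der m=\int h^2\der m$.

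Two more functions will appear in the comparison:
$$a=w(K+2\zeta)-zh^2,\qquad b=a'+\sigma a.$$

\begin{lem}\label{ident}
We have $a=O(d)$, $b=O(d)$, and
\begin{align}
a'&=h^2D-wK'=Ka+v-C,\label{ea}\\
b/w&=u-K'+\sigma(K+2\zeta)=\zeta'+(K+2\zeta)\eta,\label{eb}\\
zb'&=(1+z^2)b+C-vE,\label{eb1}\\
-b''+Kb'+(2D-1/v)b&=\kappa vK'-v((1-\kappa)K+\zeta)\eta.\label{eb2}
\end{align}
\end{lem}

\noindent\textbf{Proof: }
The bound on $a$ is clear.
Let $G=w(K+2\zeta)$.
By \eqref{eK} and \eqref{eze}, $G'=2h^2-wK'$.
Since $(zh^2)'=h^2(2-D)$, we get the first equality in \eqref{ea}.
It implies
$$a'-Ka=h^2+F^2-(wK'+KG).$$
Now $(h^2+F^2)'=2Kh^2$ and, using $K''=R'+2\kappa KK'$,
$$(wK'+KG)'=2Kh^2+wR'=2Kh^2-v'.$$
So $a'-Ka-v$ is constant.
The constant is $-C$, because $\int(a'-Ka)\der m=0$.

The first equality in \eqref{eb} follows from the first one in \eqref{ea}, and the second then follows from \eqref{eze}.
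We also read off $b=w(u-R+K\xi+2\sigma\zeta)=O(d)$.

By \eqref{ea}, $b=za+v-C$.
Differentiating and using $a'=b-\sigma a$ gives
$$b'=a+zb-\tau v.$$
Multiplying by $z$ yields \eqref{eb1}.
Differentiating instead, and eliminating $a$, yields
$$-b''+Kb'+2Db=v(\tau'+\tau\eta).$$
Finally $\tau'=\kappa K'+b/w-(K+2\zeta)\eta$ by \eqref{eb}, which gives \eqref{eb2}. $\square$

\subsection{The main estimate}

\begin{lem}\label{est}
The following inequalities hold on $[0,\ell)$:
\begin{enumerate}
\item[(i)] $\xi\leq\kappa K$ and $\zeta\leq\kappa K$;
\item[(ii)] $v(1+\kappa zK)\geq v_0\geq\max(C,1+\kappa)$;
\item[(iii)] $b\geq0$;
\item[(iv)] $\zeta\leq\xi\leq2\zeta$, and $2\zeta-\xi$ is not identically zero;
\item[(v)] $K'\leq D$;
\item[(vi)] $b\leq\sqrt{v_0v}/N$.
\end{enumerate}
\end{lem}

\noindent\textbf{Proof: }
(i) Both $\xi-\kappa K$ and $\zeta-\kappa K$ vanish at $0$ and tend to $-\infty$ at $\ell$.
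Suppose that the larger of their two maxima is positive, and place ourselves at a point where it is attained.
Since $t\geq0$, we have $R'\leq\tau R\leq\tau K'$.
If the maximum is that of $\xi-\kappa K$, then $\xi'=\kappa K'$ and $\zeta\leq\xi$.
Differentiating \eqref{eK} and \eqref{exi} gives
$$(\xi-\kappa K)''=K'((1+4\kappa)\xi+\kappa K)-(1+2\kappa)R'\geq2\kappa K'(\xi-\kappa K)>0.$$
If it is that of $\zeta-\kappa K$, then $\zeta'=\kappa K'$ and $\eta\leq0$, so
$$(\zeta-\kappa K)''=K'((1+6\kappa)\zeta+\kappa K)-2u\eta-(1+\kappa)R'\geq\kappa K'(5\zeta-\kappa K)>0.$$
Both are impossible at a maximum.

(ii) Clearly $C\leq v_0$.
From $\xi'(0)\geq0$ and \eqref{exi} we get
\begin{equation}\label{R0}
1/v_0\leq R_0\leq1/(1+\kappa).
\end{equation}
The function $zR-K$ vanishes at $0$ and satisfies
$$(zR-K)'=z\sigma R+zR'-\kappa K^2\geq\kappa K(zR-K),$$
so it is nonnegative.
With (i) this gives
$$\left(v(1+\kappa zK)\right)'=v\left((\kappa zR-\zeta)+\kappa zK(\sigma-\zeta)\right)\geq0.$$

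(iii) By (ii), $vE\geq C$, so \eqref{eb1} gives $zb'\leq(1+z^2)b$.
If $b$ were negative at a point of $(0,\ell)$, it would decrease from there on, and could not tend to $0$ at $\ell$.

(iv) We have
\begin{equation}\label{eeta}
\eta'=(1+2\kappa)K\eta+\xi^2-2\zeta^2+1-u-\kappa R.
\end{equation}
At a point where $\eta<0$ and $\eta'=0$, (iii) and \eqref{eb} give $\xi'=\zeta'>0$, hence
$$\eta''=((1+2\kappa)K'+2u)\eta+(2\xi-4\zeta)\zeta'-\kappa R'<0.$$
So $\eta$ has no negative local minimum.
As $\eta(0)=0$, if $\eta$ took a negative value it would be negative and nonincreasing on some interval $[x_1,\ell)$.
There $\eta'\leq(1+2\kappa)\eta(x_1)K+O(1)$.
Since $K$ is not integrable at $\ell$, this contradicts the boundedness of $\eta$.
Thus $\eta\geq0$ and $u$ is nonincreasing.

Next, \eqref{exi} and \eqref{eze} give
$$\left(\psi^{N+1}\omega y\,(2\zeta-\xi)\right)'=\psi^{N+1}\omega y\,(2u-1-(1-\kappa)R).$$
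The last factor is nonincreasing, so $2\zeta\geq\xi$ by (S).
If $2\zeta=\xi$ everywhere, this factor vanishes, which forces $u$ to be constant.
Then $\xi=\zeta=0$, and $R$ is constant by \eqref{exi}, which is false.

(v) Since $\eta'(0)\geq0$, \eqref{eeta} gives $u\leq u(0)\leq1$.
By (i) and (iv), $2\zeta\leq\sigma$.
So (iii) and \eqref{eb} give $K'\leq1+\sigma(K+\sigma)=D$.

(vi) The even function $b/\sqrt v$ tends to $0$ at $\pm\ell$.
We may assume that it has a positive maximum, and we work at a point of $[0,\ell)$ where this is attained.
There $b'=-\tau b/2$ and $b''\leq(\tau^2/4-\tau'/2)b$.
Since $\eta\geq0$ and $\kappa\leq1$, \eqref{eb2} gives
$$Qb\leq\kappa vK',\qquad\text{where}\quad Q=\frac{\tau'}2-\frac{\tau^2}4-\frac{K\tau}2+2D-\frac1v.$$
By (iii) and \eqref{eb}, $\tau'\geq\kappa K'-(K+2\zeta)\eta$.
Moreover
$$(K+2\zeta)\eta+K\tau+\tau^2/2\leq K\sigma+2\tau\eta+\tau^2\leq K\sigma+\sigma^2=D-1.$$
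Using also (v) and $1/v\leq R$, we find
$$Q\geq\frac12+\frac{3+\kappa}2K'-R=\frac{1+(1+\kappa)R}2+\frac{3+\kappa}2\kappa K^2\geq\sqrt{(1+\kappa)R}+(1+\kappa)\kappa K^2.$$
On the other hand $vR=1+tv\leq v_0R_0\leq v_0/(1+\kappa)$ by \eqref{R0}, so
$$\sqrt{v/v_0}\,K'\leq\sqrt{R/(1+\kappa)}+\kappa K^2\leq Q/(1+\kappa).$$
Hence $b/\sqrt v\leq\frac\kappa{1+\kappa}\sqrt{v_0}=\sqrt{v_0}/N$ at the maximum. $\square$

\begin{lem}\label{key}
Let $\alpha=wD(2E-(1-\kappa)D)$ and $\delta=\kappa v_0$. Then on $(-\ell,\ell)$,
$$\alpha-\frac{z^2b^2}{\delta}\geq C+\delta.$$
\end{lem}

\noindent\textbf{Proof: }
By parity we work on $[0,\ell)$.
By (iv), $2\tau-\sigma\geq\kappa K$, and we know that $z\geq(1+\kappa)K$.
Therefore
$$2E-(1-\kappa)D=1+\kappa+z(2\tau-\sigma+\kappa\sigma)\geq1+\kappa+\kappa z^2\geq(1+\kappa)(1+\kappa zK).$$
By (v), $vD\geq vK'\geq1+\kappa vK^2$.
Together with (ii), these give
$$\alpha\geq(1+\kappa)v_0(1+\kappa vK^2).$$
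By (i), $z\leq(1+2\kappa)K\leq(1+\kappa)^2K$.
So (iii), (vi) and (ii) give
$$z^2b^2/\delta\leq(1+\kappa)^2\kappa vK^2\leq(1+\kappa)v_0\,\kappa vK^2.$$
The difference is at least $(1+\kappa)v_0\geq C+\delta$. $\square$

\section{The optimal bounds for the spectral gap}\label{bounds}

\subsection{Comparison with a model}

\begin{lem}\label{comp}
Take any model with parameter $t$.
If $\M$ satisfies $CD(\rho,N)$ with $\lambda_1=1$ and $\rho\geq t$, then
$$\int_\M\frac{\der\pi}{\rho-t}\geq C=\int\frac{\der m}{R-t}.$$
\end{lem}

\noindent\textbf{Proof: }
Let $f$ be an eigenfunction, $Lf=-f$, and let $\Omega=\{\nabla f\neq0\}$.
Almost everywhere outside $\Omega$ we have $\nabla^2f=0$, hence $f=0$.
The zero set of $f$ is negligible by unique continuation \cite{aro}, so $\pi(\Omega)=1$.

On $\Omega$ we define smooth functions $\theta$ and $P>0$ by
$$z(\theta)=\frac f{|\nabla f|},\qquad P=\frac{|\nabla f|}{h(\theta)},\qquad\text{so that}\quad f=PF(\theta).$$
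In the rest of the proof, the functions of the model and their derivatives are evaluated at $\theta$.
We write $\dv X=\mathrm{div}X-\langle\nabla\varphi,X\rangle$ and
$$\nu=\frac{\nabla f}{|\nabla f|},\qquad p=\partial_\nu P,\qquad q=p/P,\qquad k=-\dv\nu.$$
Differentiating $f=PF$ and $|\nabla f|=Ph$, we get
$$\nabla\theta=\nu-z\nabla\log P,\qquad\nabla\log|\nabla f|=Y-\sigma\nu,\qquad\text{where}\quad Y=D\nabla\log P.$$
The equation $Lf=-f$ reads $k=z+\partial_\nu\log|\nabla f|$.
Also, $\nabla_\nu\nu$ is the part of $\nabla\log|\nabla f|$ orthogonal to $\nu$.
Hence
\begin{equation}\label{kY}
k=K+Dq,\qquad Y=\nabla_\nu\nu+(k-K)\nu.
\end{equation}

\emph{A pointwise inequality.}
Let $A$ be the second fundamental form of the level sets of $f$.
The Bochner formula for the unit vector field $\nu$ is
$$\dv(\nabla_\nu\nu)+\partial_\nu k=(\Ric+\nabla^2\varphi)(\nu,\nu)+|A|^2.$$
Since $k=\partial_\nu\varphi-\mathrm{tr}A$, the condition $CD(\rho,N)$ and the Cauchy--Schwarz inequality show that the right hand side is at least $\rho+\kappa k^2$.
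With \eqref{kY} and $\partial_\nu\theta=1-zq$, this gives
\begin{align*}
\rho&\leq\dv Y+K'(1-zq)+kDq-\kappa k^2\\
&=\dv Y+R+((1-2\kappa)KD-zK')q+(1-\kappa)D^2q^2.
\end{align*}
We subtract $t$ and multiply by $W=P^2w$.
As $\nabla\log W=2E\nabla\log P-2\tau\nu$, we have
$$W\dv Y=\dv(WY)-2wDE|\nabla P|^2+2\tau wDPp.$$
By the definition of $a$ and the first equality in \eqref{ea}, the total coefficient of $Pp$ is
$$Dw(K+2\zeta)-zwK'=Da+za'=a+zb.$$
Using $w(R-t)=v$, $p^2\leq|\nabla P|^2$ and $\kappa\leq1$, we obtain
$$(\rho-t)W\leq\dv(WY)+vP^2+(a+zb)Pp-\alpha|\nabla P|^2.$$
For $j=1,2$, \eqref{kY} and the second equality in \eqref{ea} give
$$\dv(aP^j\nu)=P^j\left(v-C+((j-1)a-zb)q\right).$$
Therefore
\begin{align}
vP&=\dv(aP\nu)+CP+zbp,\label{p1}\\
(\rho-t)W&\leq\dv(WY+aP^2\nu)+CP^2+2zbPp-\alpha|\nabla P|^2.\label{p2}
\end{align}

\emph{The divergence terms.}
The polar angle $\arctan z$ of the plane curve $(F,h)$ has derivative $D/(1+z^2)\geq1/N$.
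Its squared radius $F^2+h^2$ has the bounded derivative $2Kh^2$, and is at least $h(0)^2$.
So the radius is a positive Lipschitz function of the angle.
It follows that $P$ is a Lipschitz function of $(f,|\nabla f|)$, and extends to a Lipschitz function on $\M$.

Differentiating the definition of $\theta$ gives
$$|\nabla f|\,|\nabla\theta|\leq\frac{|\nabla f|+|z|\,|\nabla^2f|}D,$$
which is bounded.
So for any Lipschitz function $\chi$ on $[-\ell,\ell]$, the field $\chi(\theta)\nabla f$, extended by $0$ outside $\Omega$, is Lipschitz on $\M$.
This applies to $1/u=\omega/y^2$, to $wK/h=-(N-1)\psi'\omega/y$, and to $a/h$, whose derivative $b/h$ is bounded.
By \eqref{kY},
$$WY=\frac1u\left(\nabla_{\nabla f}\nabla f+f\nabla f\right)-\frac{wK}hP\nabla f,\qquad aP^j\nu=\frac ahP^{j-1}\nabla f.$$
These fields are thus Lipschitz, and the divergence theorem applies to them.

On the boundary, $\nabla f$ is tangent, and the outer normal component of $\nabla_{\nabla f}\nabla f$ is $-\mathrm{II}(\nabla f,\nabla f)\leq0$.
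So the divergence in \eqref{p1} has integral zero, and the one in \eqref{p2} has a nonpositive integral.
The function $zb$ is bounded, so \eqref{p2} also shows that $\alpha|\nabla P|^2$ is bounded.

\emph{Conclusion.}
Multiply $f$ by a positive constant so that $\int P\,\der\pi=1$.
We have $1/(\rho-t)\geq2vP-(\rho-t)W$.
Integrating this and using \eqref{p1} and \eqref{p2},
\begin{align*}
\int\frac{\der\pi}{\rho-t}-C
&\geq\int\left(\alpha|\nabla P|^2-2zb\,(P-1)p-C(P-1)^2\right)\der\pi\\
&\geq\int\left(\left(\alpha-\frac{z^2b^2}\delta\right)|\nabla P|^2-(C+\delta)(P-1)^2\right)\der\pi\\
&\geq(C+\delta)\int\left(|\nabla P|^2-(P-1)^2\right)\der\pi,
\end{align*}
where the last step is Lemma \ref{key}.
The last integral is nonnegative because $\lambda_1=1$. $\square$

\subsection{Approximation of the models by smooth manifolds}

\begin{lem}\label{approx}
Let $\psi$, $R$ and $m$ be those of a model (with any parameter), or let $\psi=\cos(x/\sqrt N)$ on $|x|<\pi\sqrt N/2$, in which case $R=\frac{N-1}N$.
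Let $0\leq s<R(0)$.
Then there are weighted intervals $\M_j$ satisfying $CD(\rho_j,N)$, with $\lambda_1=1$, $\rho_j>s$ and
$$\limsup_{j\to\infty}\int\frac{\der\pi_j}{\rho_j-s}\leq\int\frac{\der m}{R-s}.$$
For a model with $N$ an integer, the $\M_j$ can instead be taken to be smooth rotationally symmetric spheres $S^N$ with $\varphi=0$.
\end{lem}

\noindent\textbf{Proof: }
In both cases there is a bounded odd function $F$ with $\int F'^2\der m=\int F^2\der m>0$; in the second case it is $\sin(x/\sqrt N)$.
Take $x_j\uparrow\ell$.
The interval $[-x_j,x_j]$ with $\varphi=-(N-1)\log\psi$ satisfies $CD(R,N)$.
Testing with $F$ shows that its spectral gap $\lambda^{(j)}$ is at most $1+o(1)$.
Multiplying the metric by $\lambda^{(j)}$ makes the gap equal to $1$, and replaces the curvature by $\rho_j=R/\lambda^{(j)}$.
Since $R\geq R(0)>s$, we have $\rho_j-s\geq(1-o(1))(R-s)$ uniformly.
This proves the first claim.

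For the second, recall that $R$ increases to $+\infty$ on $[0,\ell)$.
Let $R_j\leq R$ be smooth, even, nondecreasing on $[0,\ell)$, equal to $R$ on $[-x_j,x_j]$, and constant near $\pm\ell$.
Extend it to $\Rl$ by that constant.
Let $\psi_j$ be the even solution of $\psi_j''=-\kappa R_j\psi_j$ which equals $\psi$ on $[-x_j,x_j]$, and let $\ell_j$ be its first positive zero.
Then $\ell_j\geq\ell$ by Sturm's theorem, and $\ell_j\to\ell$ by concavity.
Put $r=\psi_j/|\psi_j'(\ell_j)|$.
The metric $\der x^2+r^2g_{S^{N-1}}$ has constant curvature near its two poles, so it is smooth on $S^N$.

The radial sectional curvature is $\kappa R_j$.
When $N\geq3$, the tangential one is $(1-r'^2)/r^2$, and for $x\geq0$
$$1-r'(x)^2=\int_x^{\ell_j}\kappa R_j\,(-r^2)'\geq\kappa R_j(x)r(x)^2.$$
Hence $\Ric\geq R_jg$.
The proportion of the volume in the two caps $|x|>x_j$ tends to $0$, and $R_j\geq R(0)$ on them.
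We test with $F$, made constant on each cap, and conclude as before. $\square$

\medskip
\noindent\textbf{Proof of Theorem \ref{exact}: }
Models exist by Lemma \ref{exist}.
The left hand side of \eqref{sharp} is invariant under scaling of the metric.
So Lemma \ref{comp} and Lemma \ref{approx} with $s=t$ show that, for any model with parameter $t$, the number $\int\der m/(R-t)$ is its infimum, and that it is approached as stated.
In particular this number does not depend on the model. $\square$

\subsection{The constant $C_N$}

Set $C_N=\Phi_N(0)$.
Equation \eqref{M2} can be written $-(\psi^{N+1}y')'=\psi^{N+1}(1-(1+\kappa)R)y$.
Integrating it against $y$ and against $\omega/y$ gives
\begin{align}
\int(1-\xi^2)h^2\,\der m&=(1+\kappa)\int Rh^2\,\der m,\label{i1}\\
\int(1-(1+\kappa)R)w\,\der m&=\int\xi(2\zeta-\xi)w\,\der m>0.\label{i2}
\end{align}
The strict inequality comes from Lemma \ref{est}(iv).

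\begin{lem}\label{mono}
The function $\Psi(t)=(1-(1+\kappa)t)\Phi_N(t)$ is strictly increasing on $[0,\frac{N-1}N)$, and $\Psi\leq1+\kappa$.
In particular $C_N<\frac N{N-1}$.
\end{lem}

\noindent\textbf{Proof: }
Lemma \ref{approx} for $\psi=\cos(x/\sqrt N)$ and \eqref{sharp} give $\Phi_N(t)\leq(\frac{N-1}N-t)^{-1}$, that is, $\Psi\leq1+\kappa$.

Take a model with parameter $t>0$.
For $0\leq s<t$, the same two results give
$$\Phi_N(s)\leq\int\frac{\der m}{R-s}=\Phi_N(t)-(t-s)\int w\,\der m+O((t-s)^2).$$
Since $Rw=tw+v$, \eqref{i2} says that $(1-(1+\kappa)t)\int w\,\der m>(1+\kappa)\Phi_N(t)$.
So $\Psi(s)<\Psi(t)$ for all $s<t$ close enough to $t$.

By its description as an infimum, $\Phi_N$ is nondecreasing, and therefore $\Psi(t)\leq\liminf_{s\downarrow t}\Psi(s)$.
Given $t_1<t_2$, the set $\{s\in[t_1,t_2]:\Psi(s)\leq\Psi(t_2)\}$ thus contains its infimum.
By the previous paragraph this infimum must be $t_1$.
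So $\Psi$ is nondecreasing, and strictly so by the previous paragraph again. $\square$

\begin{lem}\label{low}
We have $C_N>\frac{N+1}N$.
\end{lem}

\noindent\textbf{Proof: }
Take a model with $t=0$.
We first show that
\begin{equation}\label{even}
\Var_m(h)\leq\frac12\int h'^2\,\der m,
\end{equation}
by the one-dimensional test function method of Chen and Wang \cite{cw}.
As $h$ is even, we can work on $(0,\ell)$ with the probability density $\beta$ proportional to $\psi^{N-1}$.
Let $U=(xz-1)h$.
Since $z'\geq1$, we have $z\geq x$ and $U'=(x+z+\sigma)h\geq2xh$.
Moreover $(xh\beta)'=-U\beta$, so $\int_0^\ell U\beta=0$ and $\int_x^\ell U\beta=xh\beta$.
By the Cauchy--Schwarz inequality and Fubini's theorem,
\begin{align*}
\Var_m(h)&=\iint_{x_1<x_2}(h(x_2)-h(x_1))^2\beta(x_1)\beta(x_2)\\
&\leq\iint_{x_1<x_2}(U(x_2)-U(x_1))\left(\int_{x_1}^{x_2}\frac{h'^2}{U'}\right)\beta(x_1)\beta(x_2)=\int_0^\ell\frac{h'^2}{U'}\,xh\beta,
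\end{align*}
which proves \eqref{even}.

Now $h'^2=(\kappa K+\xi)^2h^2\leq2(\kappa^2K^2+\xi^2)h^2$, with strict inequality near $\pm\ell$.
Also $z=N\kappa K+\xi$, so $z^2\geq N^2\kappa^2K^2+\xi^2$.
Since $\int z^2h^2\der m=\int F^2\der m=\int h^2\der m$, this gives
$$\int\kappa^2K^2h^2\,\der m\leq\frac1{N^2}\int(1-\xi^2)h^2\,\der m.$$
Therefore \eqref{even} and \eqref{i1} yield
$$\left(\int h\,\der m\right)^2>\left(1-\frac1{N^2}\right)\int(1-\xi^2)h^2\,\der m=\frac{N+1}N\int Rh^2\,\der m.$$
By the Cauchy--Schwarz inequality, the left hand side is at most
$$\int\frac{\der m}R\int Rh^2\,\der m=C_N\int Rh^2\,\der m.\qquad\square$$

\medskip
\noindent\textbf{Proof of Theorem \ref{main}: }
The bounds on $C_N$ are Lemmas \ref{mono} and \ref{low}.
Let $0\leq c\leq\inf\rho$ and $t=c/\lambda_1$.
By Theorem \ref{Lic}, $t\leq\frac{N-1}N$.
If $t<\frac{N-1}N$, Theorem \ref{exact} and Lemma \ref{mono} give
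$$\left(\lambda_1-\frac N{N-1}c\right)\int_\M\frac{\der\pi}{\rho-c}\geq\Psi(t)\geq\Psi(0)=C_N,$$
which is the required inequality.
If $t=\frac{N-1}N$, we apply this to $c'<c$ and let $c'$ increase to $c$, using monotone convergence.

The optimality of $C_N$, including on spheres, is the case $t=0$ of Theorem \ref{exact}.
Finally, Lemma \ref{approx} provides spaces with $\lambda_1=1$ and $\inf\rho$ arbitrarily close to $\frac{N-1}N$, so the coefficient of $c$ cannot be increased either. $\square$

\end{document}
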